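\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{Minimax rate of estimation for invariant densities of diffusions\\ over rough anisotropic H\"older classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the pointwise estimation of the invariant density of a $d$-dimensional diffusion with Lipschitz coefficients, observed continuously on $[0,T]$, when the density has anisotropic H\"older smoothness $\beta_1\le\dots\le\beta_d$. Amorino and Gloter found the minimax rate under the condition $\beta_2>2$. For $2\le d\le6$ we find it for every $\beta$, logarithmic factors included: each $\beta_i$ in their formula has to be replaced by $\max(\beta_i,2)$. The same answer holds in all dimensions if the diffusion matrix has Lipschitz derivatives. For $d\ge7$ a second term appears, caused by the regions that the path never visits, and the two terms give the exact rate for every isotropic class. We also prove that this two-term formula is false for some rough anisotropic classes in each dimension $d\ge7$; for those classes our bounds do not match. The new upper bounds are attained by correcting a kernel estimator with forward and backward stochastic integrals.
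\end{abstract}

\section{Introduction}

We observe on $[0,T]$ a stationary solution of
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+a(X_t)\,dW_t
\end{equation}
in $\R^d$, $d\ge2$, and we wish to estimate its invariant density $\pi$ at a point $x_0$. The coefficients belong to a class $\Sigma$, recalled in Section \ref{s:model}, in which $a$ and $b$ are Lipschitz and $\pi$ has H\"older smoothness $\beta_i$ in the $i$-th direction, with $0<\beta_1\le\dots\le\beta_d$. The quantity of interest is the minimax risk
$$\mathcal R_T=\inf_{\tilde\pi_T}\sup_{(a,b)\in\Sigma}\E\big[(\tilde\pi_T-\pi(x_0))^2\big].$$

Dalalyan and Reiss \cite{DR} showed that kernel estimators converge faster in this model than for independent data. Strauch \cite{St} treated anisotropic classes and adaptation in sup-norm, and Amorino \cite{Am} identified, for jump diffusions, the special role of the two roughest directions. The closest work to ours is that of Amorino and Gloter \cite{AG}. For $d\ge3$ they prove that a kernel estimator achieves
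\begin{equation}\label{eq:AG}
\Big(\frac{\log T}{T}\Big)^{2/D_0}\ \text{ if }\beta_2<\beta_3,\qquad
\Big(\frac1T\Big)^{2/D_0}\ \text{ if }\beta_2=\beta_3,\qquad D_0=2+\sum_{i\ge3}\frac1{\beta_i},
\end{equation}
and for $d=2$ they obtain $\log T/T$. Their matching lower bounds require $\beta_2>2$, and also $\beta_1>1$ when $\beta_2=\beta_3$. To our knowledge the minimax rate was not known outside this range.

The restriction is not merely technical. Let
\begin{equation}\label{eq:rates}
D_b=2+\sum_{i\ge3}\frac1{\beta_i\vee2},\qquad D_a=\sum_{i\ge3}\frac1{\beta_i\vee1},\qquad
v_T=\Big(\frac{\ell_T}T\Big)^{2/D_b},
\end{equation}
where $\ell_T=\log T$ if $d=2$ or $\beta_3>\beta_2\vee2$, and $\ell_T=1$ otherwise. Our first result is
$$\mathcal R_T\asymp v_T\qquad\text{for all $\beta$, when $2\le d\le6$.}$$
It holds in any dimension if at most six of the $\beta_i$ are smaller than $2$, and for all $\beta$ and $d$ if $aa^T$ has Lipschitz derivatives. For example, when $d=3$ and $\beta=(1,1,1)$ the risk is of order $T^{-4/5}$, whereas \eqref{eq:AG} gives $T^{-2/3}$. For every $d\ge3$ we show that \eqref{eq:AG} is the minimax rate if and only if $\beta_3>2$ or $\beta_2\ge2$.

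In high dimension the diffusion coefficient can be changed on a set that the path is unlikely to hit. This gives the lower bound $T^{-2/D_a}$, and we prove that
\begin{equation}\label{eq:two}
\mathcal R_T\asymp v_T+T^{-2/D_a}
\end{equation}
whenever $\beta_6\le\beta_1\vee1$. Thus, for common smoothness $\beta$ and $d\ge7$,
$$\mathcal R_T\asymp\begin{cases}
T^{-2/(d-2)}&\text{if }\beta\le1,\\
T^{-2\beta/(d-2)}&\text{if }1\le\beta\le2(d-2)/(d+2),\\
T^{-4/(d+2)}&\text{if }2(d-2)/(d+2)\le\beta\le2,\\
T^{-2\beta/(2\beta+d-2)}&\text{if }\beta\ge2.
\end{cases}$$
One would expect \eqref{eq:two} to hold for all $\beta$. We disprove this in each dimension $d\ge7$. We do not find the exact rate in the remaining cases, which all have at least seven indices below $2$. For them we prove that the risk lies between $T^{-2/D}$ and $T^{-2/(D+1)}$, up to constants and logarithms, where $D=D_a\vee D_b$.

For constant $a$ and gradient drift, it is well known that $\pi$ has one derivative more than $b$; see \cite{DR,MS}. This does not explain the exponent $\beta_i\vee2$ on $\Sigma$, because a time change can make $\pi$ as rough as $a$. The explanation is that the rough part of $\pi$ comes from $aa^T$, and that $aa^T$ and its gradient can be read off the path. We exploit this by adding stochastic integrals to a kernel estimator. Density estimators involving stochastic integrals appear in dimension one in \cite{Ku}, and martingale control variates are used in simulation \cite{HG}. We combine this idea with the classical freezing of coefficients and with the forward--backward decomposition of Lyons and Zheng \cite{LZ}, see also \cite{FPS}. The variance computation in Lemma \ref{l:var} and the logarithmic bump in the proof of Theorem \ref{t:low1} are adapted from \cite{AG}.

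Section \ref{s:model} describes the model. Section \ref{s:up} introduces the estimators and states the upper bounds, and Section \ref{s:low} states the lower bounds and the resulting minimax rates. The proofs are in Sections \ref{s:pup} and \ref{s:plow}. Three technical lemmas are proved in the appendix.

\section{Model Assumptions}\label{s:model}

Put $A=aa^T$ and $G_i=\sum_l\partial_lA_{il}$. The generator is $L=\frac12A:D^2+b\cdot\nabla$, where $M:N=\sum M_{il}N_{il}$. We write $\pi(f)=\int f\pi$. The assumptions are those of \cite{AG}.

\medskip\noindent\textbf{A1}: \textit{$a$ and $b$ are of class $C^1$, with $|b(0)|\le b_0$, $|a|\le a_0$, $|\partial_ib|\le b_1$, $|\partial_ia|\le a_1$ and $A\ge a_{\min}^2\Id$.}

\medskip\noindent\textbf{A2}: \textit{$x\cdot b(x)\le-\tilde C|x|$ whenever $|x|\ge\tilde\rho$.}

\medskip\noindent All these constants are positive, $a_{\min}\le a_0$, and $|a|$ is the operator norm.

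\begin{definition}
Let $m_i$ be the largest integer strictly below $\beta_i$. A function $f$ is in $\mathcal H_d(\beta,\mathcal L)$ if, for each $i$, $\|\partial_i^kf\|_\infty\le\mathcal L_i$ for $0\le k\le m_i$ and
$$\|\partial_i^{m_i}f(\cdot+te_i)-\partial_i^{m_i}f\|_\infty\le\mathcal L_i|t|^{\beta_i-m_i},\qquad t\in\R.$$
The class $\Sigma$ consists of the pairs $(a,b)$ satisfying A1--A2 whose invariant density is in $\mathcal H_d(\beta,2\mathcal L)$. Given $a_2\ge0$, the subclass $\Sigma'$ consists of the pairs for which $\nabla A$ is $a_2$-Lipschitz.
\end{definition}

The constants $c,C,T_0$ depend only on $d$, $x_0$, the parameters of the class and fixed auxiliary functions. Let $B$ be the ball of centre $x_0$ and radius $3$. For $0<g_1\le\dots\le g_d\le1$, set
$$w_g(x)=\prod_{i=1}^d\frac1{g_i}\Big(1+\frac{|x_i-x_{0,i}|}{g_i}\Big)^{-2},\qquad
\Psi(g)=\frac{1+\log(g_3/g_2)}{\prod_{i\ge3}g_i},$$
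with $g_3=1$ if $d=2$.

\begin{lemma}\label{l:var}
Let $(a,b)\in\Sigma$. Then $\pi>0$, and $\pi\ge c$ on $B$. If $f$ is measurable and $|f|\le w_g1_B$, then
$$\Var\Big(\frac1T\int_0^Tf(X_t)dt\Big)\le\frac{C\Psi(g)}T.$$
\end{lemma}

Write $\bar X_t=X_{T-t}$. When $\pi$ is $C^1$, the process $\bar X$ is a diffusion in its own filtration, with matrix $A$ and drift $-b+G+A\nabla\pi/\pi$. This is Theorem 2.1 of \cite{HP}, which applies to Lipschitz coefficients and marginal densities locally in $H^1$. For a continuous vector field $V$ with compact support, we can then define the sum of It\^o integrals
$$I(V)=\int_0^TV(X_t)\cdot dX_t+\int_0^TV(\bar X_t)\cdot d\bar X_t.$$
The next lemma is a form of the Lyons--Zheng decomposition.

\begin{lemma}\label{l:LZ}
Suppose that $(a,b)\in\Sigma$ and that $\pi$ is $C^1$. The variable
$$N(V)=I(V)-\int_0^T\big[V\cdot(G+A\nabla\pi/\pi)\big](X_t)\,dt$$
is centred, linear in $V$, and satisfies $\E N(V)^2\le CT\|V\|_2^2$. If $\dv(\pi AV)=\pi f$ in the sense of distributions, with $f$ continuous, then $N(V)=-\int_0^Tf(X_t)dt$.
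\end{lemma}

\begin{lemma}\label{l:obs}
The processes $A(X_t)$ and $\nabla A(X_t)$, $t\le T$, are almost surely equal to measurable functionals of the path that do not depend on $(a,b)\in\Sigma$. The same is true of $\int_0^TV(X_t)\cdot dX_t$ and, if $\pi$ is $C^1$, of $I(V)$, when $V(x)$ is a known continuous function of $(x,A(x),\nabla A(x))$ with compact support in $x$.
\end{lemma}

\section{Estimators and upper bounds}\label{s:up}

Here and in Section \ref{s:pup} the coordinates are centred at $x_0$. Let $K$ be an even Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\K_g(x)=\prod_ig_i^{-1}K(x_i/g_i)$. Let $\zeta\in C_c^\infty(B(0,2))$ be equal to $1$ on $B(0,1)$.

Given a target accuracy $\eps\in(0,1/2)$, define
$$h_i=\eps^{1/\beta_i},\qquad\lambda_j=2^{-j}\sqrt\eps,\qquad g^j_i=h_i\vee\lambda_j,\qquad k_j=\K_{g^{j+1}}-\K_{g^j}.$$
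Thus $\K_h=\K_{g^0}+\sum_{j\ge0}k_j$, and $k_j=0$ once $\lambda_j\le h_1$. We start from the oversmoothed kernel estimator
$$\hat\pi^0_T=\frac1T\int_0^T(\zeta\K_{g^0})(X_t)\,dt,$$
and we estimate the missing terms $\pi(\zeta k_j)$ separately.

The transform $\hat k_j$ vanishes near the origin. For a positive definite matrix $M$, we can therefore define $U_j(x;M)$ by $\hat U_j(\xi;M)=-2\hat k_j(\xi)/(\xi\cdot M\xi)$, so that
$$\tfrac12M:D_x^2U_j(x;M)=k_j(x).$$
Let $s=(\beta_1\vee1)\wedge2$, and let $J$ be the first $j\ge0$ with $\lambda_j\le\eps^{1/s}$. If $s=2$ then $J=0$. If $s=1$, set
$$Z_j=\frac1T\int_0^T(\zeta k_j)(X_t)\,dt+\frac1T\int_0^TV_j(X_t)\cdot dX_t,\qquad V_j(x)=\zeta(x)(\nabla_xU_j)(x;A(x)).$$
If $1<s<2$, in which case $\pi$ is $C^1$ (see Section \ref{s:pup}), set
$$Z_j=\frac1{2T}\int_0^T(\nabla u_j\cdot G)(X_t)\,dt+\frac1{2T}I(u_jA^{-1}G),\qquad u_j(x)=\zeta(x)U_j(x;A(x)).$$
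Our estimator is
$$\hat\pi_T=\hat\pi_T^0+\sum_{0\le j<J}Z_j.$$
By Lemma \ref{l:obs} it is a statistic. It depends on $\beta$ and $\eps$, but not on the other parameters of $\Sigma$.

To state its rate, let
$$S(\alpha)=\sum_{i\ge3}\frac1{\beta_i\vee\alpha},\qquad D^+=\max_{s\le\alpha\le2}\Big\{2-\frac{2s}\alpha+S(\alpha)\Big\}.$$
Since $S(s)=D_a$ and $S$ is nonincreasing, $D_a\le D^+\le D_a+1$.

\begin{theorem}\label{t:up}
Let $d\ge2$. For $T\ge T_0$ we have $\sup_\Sigma\E[(\hat\pi_T-\pi(x_0))^2]\le C\eps^2$ in each of the following cases.
\begin{itemize}
\item[(a)] $\eps^2=v_T$, and either at most six of the $\beta_i$ are smaller than $2$, or $D^+<D_b$.
\item[(b)] $\eps^2=v_T+T^{-2/D_a}$, with $d\ge6$ and $\beta_6\le\beta_1\vee1$.
\item[(c)] $\eps^2=v_T+(\log^3T/T)^{2/D^+}$, with $d\ge3$ and $\beta$ arbitrary.
\end{itemize}
\end{theorem}

The theorem rests on the following proposition. Compared with the bound of Lemma \ref{l:var} for the empirical mean of $\zeta k_j$, it gains a factor $\lambda_j^{2s}$ in the variance.

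\begin{proposition}\label{p:Z}
If $s<2$, then for $(a,b)\in\Sigma$, $T\ge1$ and $j\ge0$,
$$|\E Z_j-\pi(\zeta k_j)|\le C\lambda_j^2,\qquad\Var Z_j\le\frac CT\lambda_j^{2s}\Psi(g^j).$$
\end{proposition}

On $\Sigma'$, which contains the constant diffusion coefficients, no correction is needed.

\begin{theorem}\label{t:smooth}
For all $d\ge2$ and all $\beta$, the choice $\eps^2=v_T$ gives $\sup_{\Sigma'}\E[(\hat\pi^0_T-\pi(x_0))^2]\le Cv_T$ for $T\ge T_0$.
\end{theorem}

\section{Lower bounds}\label{s:low}

As noted in \cite{AG}, the class $\Sigma$ can be empty if $\tilde C$ is large and $\tilde\rho$ is small. Throughout this section we assume $\tilde C\le C_*$ and $\tilde\rho\ge\rho_*$, where $C_*,\rho_*>0$ depend only on $x_0$, $d$ and the other parameters. All statements are for $T\ge T_0$.

\begin{theorem}\label{t:low1}
For all $d\ge2$ and all $\beta$, we have $\mathcal R_T\ge cv_T$. The bound already holds on the subclass where $a$ is a fixed multiple of the identity.
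\end{theorem}

\begin{theorem}\label{t:low2}
If $d\ge3$ and $a_{\min}<a_0$, then $\mathcal R_T\ge cT^{-2/D_a}$ for all $\beta$.
\end{theorem}

The condition $a_{\min}<a_0$ is harmless: if $a_{\min}=a_0$, then $A$ is constant and $\Sigma=\Sigma'$.

\begin{corollary}\label{c:main}
\begin{itemize}
\item[(i)] If at most six of the $\beta_i$ are smaller than $2$, in particular if $d\le6$, then $\mathcal R_T\asymp v_T$. The same holds if $D^+<D_b$.
\item[(ii)] If $d\ge6$, $\beta_6\le\beta_1\vee1$ and $a_{\min}<a_0$, then $\mathcal R_T\asymp v_T+T^{-2/D_a}$.
\item[(iii)] Over $\Sigma'$ the minimax risk is of order $v_T$, for all $d\ge2$ and all $\beta$.
\item[(iv)] For $d\ge3$, \eqref{eq:AG} is the minimax rate over $\Sigma$ if and only if $\beta_3>2$ or $\beta_2\ge2$.
\end{itemize}
\end{corollary}

\begin{proof}
Points (i)--(iii) combine Theorems \ref{t:up}--\ref{t:low2}. If $\beta_3\ge2$, then (i) applies and $D_b=D_0$. In that case $v_T$ equals \eqref{eq:AG}, except when $\beta_2<\beta_3=2$, where the logarithm disappears. If $\beta_3<2$, then $D_b<D_0$ and $D^+<D_0$, so Theorem \ref{t:up}(c) improves on \eqref{eq:AG} by a power of $T$.
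\end{proof}

Our last result shows that the two-term formula in (ii) does not extend to all $\beta$.

\begin{theorem}\label{t:low3}
Let $d\ge7$, $a_{\min}<a_0$ and $\beta=(\alpha,\alpha,\alpha,\gamma,\dots,\gamma)$, where $1<\alpha<\gamma<2$ and $(3-\alpha)(2\gamma-1)\le2(2\alpha-1)$. Then
$$\mathcal R_T\ge c\,T^{-2/D'}(\log T)^{-4},\qquad D'=\frac{2-1/\gamma}{2\alpha-1}+\frac{d-3}\gamma.$$
\end{theorem}

Here $D'>D_a$, because $2-1/\gamma>2-1/\alpha=(2\alpha-1)/\alpha$. For any $\alpha\in(1,2)$, the condition of the theorem holds when $\gamma$ is close to $\alpha$. If both are close to $1$, then $D_a$ is close to $d-2$, which exceeds $D_b=(d+2)/2$. Hence \eqref{eq:two} fails by a power of $T$ for some $\beta$, in each dimension $d\ge7$. The exact rate for these classes remains open.

\section{Proofs of the upper bounds stated in Section \ref{s:up}}\label{s:pup}

All moments of $K$ of positive order vanish. Taylor's formula, applied to one coordinate at a time, gives
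\begin{equation}\label{eq:taylor}
\|\K_g*\pi-\pi\|_\infty\le C\sum_ig_i^{\beta_i}.
\end{equation}
Since $K$ decays rapidly, $\int|(1-\zeta)\K_h|\le C\eps$. Therefore
\begin{equation}\label{eq:bias}
\Big|\E\hat\pi_T^0+\sum_{j\ge0}\pi(\zeta k_j)-\pi(0)\Big|\le C\eps.
\end{equation}
With all $g_i$ equal to $\lambda\le1$, the bound \eqref{eq:taylor} reads $C\lambda^{\beta_1}$. By the Littlewood--Paley characterisation of H\"older spaces \cite{Tr}, it follows that
\begin{equation}\label{eq:holder}
\|\pi\|_{C^{1,s-1}}\le C\qquad\text{if }1<s<2.
\end{equation}

\subsection{Kernels with frozen coefficients}

Fix $j$ and write $\lambda=\lambda_j$, $g=g^j$, $k=k_j$, $w=w_g$. The notation $O(\lambda^mw)$ stands for a function bounded by $C\lambda^mw1_B$. Since $g_1,g_2\ge\lambda$, we have
\begin{equation}\label{eq:w}
\|w\|_1\le C,\qquad\lambda^2\|w\|_2^2\le C\Psi(g).
\end{equation}

A \emph{kernel of order $m$} is a real function $F(x;p)$ whose Fourier transform in $x$ is $\hat k(\xi)\sigma(\xi;p)$. Here $\sigma$ does not depend on $j$ or $\eps$, it is smooth for $\xi\ne0$ and homogeneous of degree $-m$ in $\xi$, and $p$ ranges over a compact convex set. For example, $U_j$ has order $2$, with $a_{\min}^2\Id\le M\le a_0^2\Id$. Every kernel of order $m$ satisfies
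\begin{equation}\label{eq:kernel}
|\partial_x^\nu\partial_p^{\nu'}F(x;p)|\le C_{\nu,\nu'}\lambda^{m-|\nu|}w(x).
\end{equation}
To see this, note that for each $i$ either $g_i^{j+1}=g_i^j$, or both are at most $\lambda$. So $\hat k$ vanishes for $|\xi|_\infty\le1/\lambda$. It also vanishes unless $|\xi_i|\le4/g_i\le4/\lambda$ for all $i$. In the variables $g_i\xi_i$, the transform of $\partial_x^\nu\partial_p^{\nu'}F$ is thus supported in $[-4,4]^d$. Its derivatives in these variables are $O(\lambda^{m-|\nu|})$, because $g_i\ge\lambda$. Fourier inversion gives \eqref{eq:kernel}.

\begin{lemma}\label{l:freeze}
Let $F$ be a kernel of order $m$, let $p(\cdot)$ be a $C$-Lipschitz map from $B$ to its parameter set, and fix $\theta\in C_c^\infty(B(0,2))$. Let $U(x;M,p)$ be the kernel of order $m+2$ solving $\frac12M:D_x^2U=F$. There is $\tilde u\in C_c^\infty(B(0,2))$ such that $\tilde u=O(\lambda^{m+2}w)$ and
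\begin{align*}
\nabla\tilde u&=\theta\,(\nabla_xU)(\cdot;A,p)+O(\lambda^{m+2}w),\\
\tfrac12A:D^2\tilde u&=\theta F(\cdot;p)+O(\lambda^{m+1}w).
\end{align*}
Moreover, $|\pi(\theta F(\cdot;p))|\le C\lambda^{m+1}$.
\end{lemma}

\begin{proof}
Let $q_\lambda$ be the mollification of $q=(A,p)$ at scale $\lambda$, with a nonnegative mollifier supported in the unit ball. On $B(0,2)$ we have $|q_\lambda-q|\le C\lambda$, $|\nabla q_\lambda|\le C$ and $|D^2q_\lambda|\le C/\lambda$. Take $\tilde u(x)=\theta(x)U(x;q_\lambda(x))$. The first three assertions follow from the chain rule and \eqref{eq:kernel}. They imply $L\tilde u=\theta F(\cdot;p)+O(\lambda^{m+1}w)$. The last assertion follows because $\pi(L\tilde u)=0$ and $\pi$ is bounded.
\end{proof}

\subsection{Proof of Proposition \ref{p:Z}}

We drop the index $j$.

\medskip\noindent$\bullet$ \emph{The case $s=1$.} We have $\E Z-\pi(\zeta k)=\pi(V\cdot b)$. The function $v\cdot\nabla_xU(x;M)$ is a kernel of order $1$ with parameter $(M,v)$. Lemma \ref{l:freeze} with $p=(A,b)$ gives $|\pi(V\cdot b)|\le C\lambda^2$.

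Next take $\tilde u$ from Lemma \ref{l:freeze} with $F=k$ and $\theta=\zeta$. By It\^o's formula,
$$TZ=\tilde u(X_T)-\tilde u(X_0)+\int_0^T(V-\nabla\tilde u)(X_t)\cdot a(X_t)\,dW_t+\int_0^Tf(X_t)\,dt,$$
where $f=\zeta k-\frac12A:D^2\tilde u+(V-\nabla\tilde u)\cdot b=O(\lambda w)$. Both $\tilde u$ and $V-\nabla\tilde u$ are $O(\lambda^2w)$. Hence Lemma \ref{l:var} and \eqref{eq:w} give
$$\Var(TZ)\le CT\lambda^4\|w\|_2^2+CT\lambda^2\Psi(g)\le CT\lambda^2\Psi(g).$$

\medskip\noindent$\bullet$ \emph{The case $1<s<2$: the mean.} The function $u$ is $C^1$, and by \eqref{eq:kernel}
$$u=O(\lambda^2w),\qquad\nabla u=\zeta(\nabla_xU)(\cdot;A)+O(\lambda^2w)=O(\lambda w).$$
Stationarity says that the continuous vector field
$$\Phi=A\nabla\pi+(G-2b)\pi$$
is divergence free in the sense of distributions. In particular $\int\nabla u\cdot\Phi=0$. Also $\int\nabla u\cdot b\,\pi=-\int u\dv(b\pi)=O(\lambda^2)$, and $\E I(uA^{-1}G)=O(T\lambda^2)$ by Lemma \ref{l:LZ}. Therefore
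\begin{equation}\label{eq:mean}
2\E Z=\pi(\nabla u\cdot G)+O(\lambda^2)=-\int\zeta\,A(\nabla_xU)(\cdot;A)\cdot\nabla\pi+O(\lambda^2).
\end{equation}
We now replace $A$ by $\Id$ in the last integral. The field
$$Y(x;M)=M\nabla_xU(x;M)-\nabla_xU(x;\Id)$$
is a kernel of order $1$, and $\dv_xY=2k-2k=0$. So $Y_i=\sum_l\partial_{x_l}\Omega_{il}$, where $\Omega_{il}=\Delta^{-1}(\partial_{x_l}Y_i-\partial_{x_i}Y_l)$ is antisymmetric and of order $2$. By the chain rule,
$$\zeta Y_i(\cdot;A)=\sum_l\partial_l\big[\zeta\,\Omega_{il}(\cdot;A)\big]+O(\lambda^2w).$$
By antisymmetry the first term is a divergence-free field with compact support, so it is orthogonal to $\nabla\pi$. Thus, up to $O(\lambda^2)$, the last integral in \eqref{eq:mean} equals
$$\int\zeta\,\nabla_xU(\cdot;\Id)\cdot\nabla\pi=-2\pi(\zeta k)+\int U(\cdot;\Id)\dv(\pi\nabla\zeta)=-2\pi(\zeta k)+O(\lambda^2).$$
This proves the bound on the mean.

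\medskip\noindent$\bullet$ \emph{The case $1<s<2$: the variance.} Write $G=\Phi/\pi+H$, with $H=2b-A\nabla\pi/\pi$. By \eqref{eq:holder} and Lemma \ref{l:var}, $H$ is bounded in $C^{s-1}(B)$. On $B(0,2)$, its mollification $H_\lambda$ at scale $\lambda$ satisfies $|H-H_\lambda|\le C\lambda^{s-1}$ and $|\nabla H_\lambda|\le C\lambda^{s-2}$. Split $uA^{-1}G=V'+V''$, where
$$V'=uA^{-1}(\Phi/\pi+H_\lambda),\qquad V''=uA^{-1}(H-H_\lambda)=O(\lambda^{s+1}w).$$
Since $\dv\Phi=0$,
$$\dv(\pi AV')=\pi\,\nabla u\cdot(G-H+H_\lambda)+u\dv(\pi H_\lambda).$$
The right side is continuous, so Lemma \ref{l:LZ} expresses $N(V')$ as a time integral. The term $\nabla u\cdot G$ cancels, and we obtain $2TZ=N(V'')+\int_0^Tf(X_t)dt$ with
$$f=\nabla u\cdot(H-H_\lambda)-\frac u\pi\dv(\pi H_\lambda)+uA^{-1}G\cdot\Big(G+\frac{A\nabla\pi}\pi\Big)=O(\lambda^sw).$$
Lemmas \ref{l:var} and \ref{l:LZ} and \eqref{eq:w} yield
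$$\Var(TZ)\le CT\lambda^{2s+2}\|w\|_2^2+CT\lambda^{2s}\Psi(g)\le CT\lambda^{2s}\Psi(g).\qquad\qed$$

\subsection{Proof of Theorem \ref{t:up}}

If $s>1$, then $k_j=0$ for $j\ge J$. If $s=1$, Lemma \ref{l:freeze} gives $\sum_{j\ge J}|\pi(\zeta k_j)|\le C\lambda_J\le C\eps$. Moreover $\sum_j\lambda_j^2\le2\eps$. By \eqref{eq:bias} and Proposition \ref{p:Z}, the bias of $\hat\pi_T$ is at most $C\eps$.

In all three cases $\eps^2\ge v_T\ge1/T$. Since $g_i^0=\eps^{1/(\beta_i\vee2)}$, Lemma \ref{l:var} gives
\begin{equation}\label{eq:var0}
\Var\hat\pi_T^0\le C\ell_T\,\eps^{-S(2)}/T\le C\eps^2.
\end{equation}
If $s=2$, there is nothing more to prove. Otherwise, by Minkowski's inequality, it suffices to show that
$$Q:=\frac1T\Big(\sum_{j<J}\lambda_j^s\Psi(g^j)^{1/2}\Big)^2\le C\eps^2.$$

For $j<J$, write $\lambda_j=\eps^{1/\alpha}$ with $s<\alpha\le2$. Then
$$\lambda_j^{2s}\Psi(g^j)\le C\eps^{2s/\alpha-S(\alpha)}\log T\le C\eps^{2-D^+}\log T.$$
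As $J\le C\log T$, we get $Q\le C\eps^{2-D^+}\log^3T/T$. This proves (c), and also (a) when $D^+<D_b$.

In case (b) we have $\beta_6\le s$, so $g_1^j=\dots=g_6^j=\lambda_j$ for $j<J$. Hence $\Psi(g^j)\le\lambda_j^{-4}\prod_{i\ge7}\eps^{-1/(\beta_i\vee s)}$. The sum $\sum_{j<J}\lambda_j^{s-2}$ is geometric and at most $C\eps^{1-2/s}$. Thus $Q\le C\eps^{2-D_a}/T\le C\eps^2$.

Finally, suppose that at most six indices are below $2$. At most four of them have $i\ge3$, so for $s\le\alpha\le2$,
$$2-\frac{2s}\alpha+S(\alpha)-D_b\le-\frac2\alpha+4\Big(\frac1\alpha-\frac12\Big)=\frac2\alpha-2\le0.$$
Equality throughout forces $\alpha=s=1$, $d\ge6$ and $\beta_6\le1$. So either $D^+<D_b$, or we are in case (b) with $D_a=D_b$. Both give (a). \qed

\subsection{Proof of Theorem \ref{t:smooth}}

On $\Sigma'$, the function $u_j=\zeta U_j(\cdot;A)$ is $C^{1,1}$ with compact support, so $\pi(Lu_j)=0$ by mollification. The map $p=(A,\nabla A,b)$ is Lipschitz. By the chain rule and \eqref{eq:kernel}, almost everywhere
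$$Lu_j=\zeta k_j+\zeta F_0(\cdot;p)+\sum_{i=1}^d\partial_i\zeta\,F_i(\cdot;p)+O(\lambda_j^2w_{g^j}),$$
where the kernels $F_0,\dots,F_d$, of order $1$, collect the terms with exactly one $x$-derivative on $U_j$. Lemma \ref{l:freeze} gives $|\pi(\zeta k_j)|\le C\lambda_j^2$. We conclude with \eqref{eq:bias} and \eqref{eq:var0}. \qed

\section{Proofs of the lower bounds stated in Section \ref{s:low}}\label{s:plow}

\subsection{The reference model}

Let $\sigma=(a_{\min}+a_0)/2$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $[0,1]$ and $\psi'=1$ on $[2,\infty)$. Set
$$\pi^{(0)}(x)=c_\psi\eta^de^{-\psi(\eta|x|)},\qquad a^{(0)}=\sigma\Id,\qquad b^{(0)}=\frac{\sigma^2}2\nabla\log\pi^{(0)},$$
where $c_\psi$ is the normalising constant. Fix $\eta$ so small that $\pi^{(0)}\in\mathcal H_d(\beta,\mathcal L)$, $|\partial_ib^{(0)}|\le b_1/2$ and $B\subset B(0,1/\eta)$. Then A2 holds with $C_*=\sigma^2\eta/2$ and $\rho_*=2/\eta$. On $B$, the density $\pi^{(0)}$ is constant and $b^{(0)}=0$. We shall modify the coefficients only inside $B$, so A2 is preserved.

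From now on the coordinates are centred at $x_0$. We fix an even function $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$. We use three standard facts.

\begin{itemize}
\item[(F1)] For Lipschitz coefficients, a probability density $\pi$ with $\pi(L\varphi)=0$ for all test functions $\varphi$ is invariant \cite[Theorem 4.9.17]{EK}.
\item[(F2)] Suppose $\|\partial_i^k\phi\|_\infty\le\delta\eps t_i^{-k}$ for $0\le k\le m_i+1$, where $\eps^{1/\beta_i}\le t_i\le1$. Then, by interpolation, $\phi$ satisfies the H\"older conditions in direction $i$ with constant $2\delta$.
\item[(F3)] Suppose the values $\pi(x_0)$ in two models differ by at least $c\eps$. If the laws of the path have bounded Kullback divergence, or total variation distance at most $1/2$, then the minimax risk is at least $c'\eps^2$ \cite[Theorem 2.2]{Ts}.
\end{itemize}

In the next two proofs the second hypothesis has density
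\begin{equation}\label{eq:pi1}
\pi^{(1)}=\frac{(1+\phi)\pi^{(0)}}{1+\pi^{(0)}(\phi)},\qquad0\le\phi\le\phi(0)=\delta\eps.
\end{equation}
Here $\delta$ is a small constant and the support of $\phi$ shrinks to $\{0\}$. Hence $\pi^{(0)}(\phi)=o(\eps)$ and $\pi^{(1)}(0)-\pi^{(0)}(0)\ge c\eps$. If (F2) applies in every direction, then $\pi^{(1)}\in\mathcal H_d(\beta,2\mathcal L)$ for small $\delta$.

\begin{lemma}\label{l:hit}
Let $d\ge3$, $(a,b)\in\Sigma$ and $T\ge1$. A closed box contained in $B(0,1)$, with sides $r,r,r,t_4,\dots,t_d$ where $t_i\ge r$, is hit before time $T$ with probability at most $CTr\,t_4\cdots t_d$.
\end{lemma}

\begin{proof}
Let $p$ be this probability. By the strong Markov property and Doob's inequality, after the hitting time the process stays within distance $r$ of the box for a time $cr^2$, with probability at least $1/2$. The expected time spent in this neighbourhood during $[0,T+1]$ is at most $CTr^3t_4\cdots t_d$, since $\pi$ is bounded. Thus $cr^2p/2\le CTr^3t_4\cdots t_d$.
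\end{proof}

\subsection{Proof of Theorem \ref{t:low1}}

Let $\eps^2=v_T$ and $t_i=\eps^{1/(\beta_i\vee2)}$ for $2\le i\le d$. If $d=2$, put $t_3=\sqrt{t_2}$. Let $n=1+\lfloor\log_2(t_3/t_2)\rfloor$, so that $n\asymp\ell_T$. With $r_l=2^lt_2$ and $x'=(x_1,x_2)$, define
$$\phi(x)=\frac{\delta\eps}n\sum_{l=0}^{n-1}\chi\Big(\frac{|x'|}{r_l}\Big)\prod_{i=3}^d\chi\Big(\frac{x_i}{t_i}\Big).$$
Take $\pi^{(1)}$ as in \eqref{eq:pi1}, $a^{(1)}=\sigma\Id$, and
$$b^{(1)}=\frac{\sigma^2}2\nabla\log\pi^{(1)}=b^{(0)}+\frac{\sigma^2\nabla\phi}{2(1+\phi)}.$$
Fact (F2) applies with $t_1=t_2$ and $C\delta$ in place of $\delta$. Since $t_i\ge\sqrt\eps$, we also have $\|D^2\phi\|_\infty\le C\delta$ and $\|\nabla\phi\|_\infty\le C\sqrt\eps$. So this model is in $\Sigma$ for small $\delta$ and large $T$, whatever $\beta$ is.

The gradients of the functions $\chi(|x'|/r_l)$ have disjoint supports and bounded norms in $L^2(\R^2)$. Also $\|\sum_l\chi(|x'|/r_l)\|_{L^2(\R^2)}\le C\sum_lr_l\le Ct_3$. Therefore
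$$\|\nabla\phi\|_2^2\le C\eps^2\Big(\frac1n+\frac1{n^2}\sum_{i=3}^d\frac{t_3^2}{t_i^2}\Big)\prod_{i=3}^dt_i\le\frac{C\eps^{D_b}}{\ell_T}=\frac CT.$$
By Girsanov's theorem, the Kullback divergence between the two stationary laws on $[0,T]$ is at most $C\eps+CT\|\nabla\phi\|_2^2\le C$. We conclude with (F3). \qed

\subsection{Proof of Theorem \ref{t:low2}}

Let $\eps=(\delta/T)^{1/D_a}$, $t_i=\eps^{1/(\beta_i\vee\beta_3\vee1)}$ and $\phi=\delta\eps\prod_i\chi(x_i/t_i)$. Take
$$a^{(1)}=\sigma(1+\phi)^{-1/2}\Id,\qquad b^{(1)}=b^{(0)}.$$
Since $b^{(0)}$ vanishes on the support of $\phi$, the generator is that of the reference model divided by $1+\phi$. By (F1), the invariant density is \eqref{eq:pi1}. We have $\|\nabla\phi\|_\infty\le C\delta$ because $t_i\ge\eps$, and (F2) applies. As $a_{\min}<\sigma<a_0$, the model is in $\Sigma$ for small $\delta$ and large $T$.

Couple the two initial values so that they agree with probability at least $1-C\eps$, and use the same Brownian motion. When the initial values agree, so do the paths, until they hit $\prod_i[-t_i,t_i]$. Since $t_1=t_2=t_3$, Lemma \ref{l:hit} bounds the probability of a hit by $CT\eps^{D_a}=C\delta$. For small $\delta$ the total variation distance is at most $1/2$, and (F3) applies. \qed

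\subsection{Proof of Theorem \ref{t:low3}}

We perturb $A$ independently on many thin boxes, each of which is unlikely to be visited. The effects of these perturbations on $\pi(0)$ add up.

\medskip\noindent$\bullet$ \emph{Construction of the prior.} Define $r$, $R$, $\eps$ and $\mu$ by
$$\eps=R^\gamma=r^{\alpha-1/2}R^{1/2},\qquad TrR^{d-3}=\delta,\qquad\mu=\frac{R^2r^{\alpha-2}}{\log^2T},$$
where $\delta$ is a small constant. Then $\eps=(\delta/T)^{1/D'}$ and $r/R\to0$. The condition on $(\alpha,\gamma)$ says exactly that $\mu\le r/\log^2T$.

Write $x=(y,z)\in\R^3\times\R^{d-3}$. Let $\mathcal I$ be the set of $k\in\mathbb Z^3$ with $2rk\in[dR,2dR]^3$, so that $|\mathcal I|\asymp(R/r)^3$. For $k\in\mathcal I$, put
$$E_k(x)=\mu\prod_{i\le3}\chi(x_i/r-2k_i)\prod_{i\ge4}\chi(x_i/R).$$
The supports of these functions are disjoint boxes $Q_k$.

Let $\Gamma$ be the fundamental solution of $\Delta$, multiplied by a smooth radial cutoff that is supported in $B(0,1)$ and equals $1$ near $0$. Then $\Delta\Gamma=\delta_0+\kappa$, where $\delta_0$ is the Dirac mass and $\kappa\in C_c^\infty$. Let $\phi_k=-\Gamma*\partial_d^2E_k$. For independent uniform signs $\omega_k$, set $E=\sum\omega_kE_k$ and $\phi=\sum\omega_k\phi_k$. When $\|\phi\|_\infty<1$, define
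\begin{gather*}
a_\omega=\sigma\operatorname{diag}\big(1,\dots,1,\sqrt{1+E}\big),\qquad\pi_\omega=(1+\phi)\pi^{(0)},\\
b_\omega=b^{(0)}+\frac{\sigma^2\,\partial_d(E\phi-\kappa*E)}{2(1+\phi)}\,e_d.
\end{gather*}
We have $\int\phi=0$ and $\Delta\phi+\partial_d^2[E(1+\phi)]=\partial_d^2(E\phi-\kappa*E)$. By (F1), $\pi_\omega$ is the invariant density of $(a_\omega,b_\omega)$.

\medskip\noindent$\bullet$ \emph{The prior concentrates on $\Sigma$.} The integrals of $|\Gamma|$ and $|\nabla\Gamma|$ with respect to $z$ are at most $C|y|^{-1}$ and $C|y|^{-2}$. Put one $y$-derivative on $\Gamma$, if there is one, and all other derivatives on $E_k$. For $|\nu|,|\nu'|\le2$ this gives
$$|\partial_y^{\nu'}\partial_z^\nu\phi_k(x)|\le C\mu R^{-2-|\nu|}r^{2-|\nu'|}\big(1+|y/r-2k|\big)^{-\min(2,\,1+|\nu'|)}.$$
Uniformly in $y$, the sum over $\mathcal I$ of $(1+|y/r-2k|)^{-2}$ is at most $CR/r$, and that of $(1+|y/r-2k|)^{-4}$ is at most $C$.

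We apply Hoeffding's inequality, at $\log T$ times the resulting bounds on the standard deviations, on a grid of polynomial size in $T$. Such a grid suffices, because each derivative of $\phi$ is bounded by a power of $T$. We obtain an event $\mathcal G$, of probability tending to $1$, on which
$$\|\partial_z^\nu\phi\|_\infty\le\frac{C\eps R^{-|\nu|}}{\log T},\qquad
\|\partial_y^{\nu'}\partial_z^\nu\phi\|_\infty\le\frac{Cr^{\alpha-|\nu'|}R^{-|\nu|}}{\log T}\quad(\nu'\ne0).$$
On $\mathcal G$, interpolation shows that $\pi_\omega\in\mathcal H_d(\beta,2\mathcal L)$ for large $T$. We also have $\|\nabla E\|_\infty\le C\mu/r\to0$ and
$$\|\partial_d(E\phi)\|_\infty\le C\mu\eps/R,\qquad\|\nabla\partial_d(E\phi)\|_\infty\le C(\eps+r)/R\to0.$$
Each derivative of $\kappa*E$ is $O(\mu R^d)$. Hence $(a_\omega,b_\omega)\in\Sigma$ on $\mathcal G$, for large $T$.

\medskip\noindent$\bullet$ \emph{The change of drift cannot be detected.} Let $P_\omega$ be the stationary law of the path. Let $P'_\omega$ be its law for the coefficients $(a_\omega,b^{(0)})$ and the initial density $\pi^{(0)}$; this is defined for every $\omega$. On $\mathcal G$, Girsanov's theorem and the bound $T\mu^2\le rR^{3-d}$ give
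$$\mathrm{KL}(P_\omega\,|\,P'_\omega)\le C\eps+CT\mu^2(\eps^2R^{d-2}+R^{2d})\to0.$$
By Lemma \ref{l:hit}, each $Q_k$ is hit with $P_\omega$-probability at most $C\delta$. Choose $\delta$ small and apply Markov's inequality. Under the mixture of the laws $P'_\omega$, the set $\mathcal U$ of indices of unvisited boxes then satisfies $|\mathcal U|\ge|\mathcal I|/2$ with probability at least $1/2$, for large $T$.

\medskip\noindent$\bullet$ \emph{Conclusion.} Realise this mixture with $(X_0,W)$ independent of $\omega$. Fix $\mathcal J\subset\mathcal I$. Until it hits $\bigcup_{k\in\mathcal J}Q_k$, the path coincides with the solution in which the terms $k\in\mathcal J$ are erased from $E$. So the event $\{\mathcal U=\mathcal J\}$, and the path on this event, are functions of $X_0$, $W$ and $(\omega_k)_{k\notin\mathcal J}$. Given the path and the signs of the visited boxes, the signs $(\omega_k)_{k\in\mathcal U}$ are therefore independent and uniform.

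On $Q_k$ we have $|x|\asymp R$ and $|x|^2\ge2d\,x_d^2$. Thus $\partial_d^2\Gamma(x)=c_d(|x|^2-d\,x_d^2)|x|^{-d-2}\asymp R^{-d}$ there, and $|\phi_k(0)|\asymp\mu(r/R)^3$. If $|\mathcal U|\ge|\mathcal I|/2$, it follows that
$$\tau^2:=\sum_{k\in\mathcal U}\phi_k(0)^2\ge c\mu^2(r/R)^3=c\eps^2/\log^4T.$$
By symmetry and the Paley--Zygmund inequality, $\sum_{k\in\mathcal U}\omega_k\phi_k(0)$ is at distance at least $\tau/2$ from any given number with conditional probability at least $3/32$.

Under the mixture of the $P'_\omega$, every estimator thus misses $(1+\phi(0))\pi^{(0)}(0)$ by at least $c\eps/\log^2T$ with probability at least $3/64$. Restricting to $\mathcal G$ and replacing $P'_\omega$ by $P_\omega$ changes this probability by $o(1)$. Hence $\mathcal R_T\ge c\eps^2/\log^4T$. \qed

\appendix
\section{Appendix: proof of technical results}

\subsection{Proof of Lemma \ref{l:var}}

Let $\vartheta_t$ be the flow of $b$. By Theorem 1.2 of \cite{MPZ} and the remark following it, under A1 the transition density satisfies, for $0<t\le1$,
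\begin{equation}\label{eq:gauss}
C^{-1}t^{-d/2}e^{-C|\vartheta_t(x)-y|^2/t}\le p_t(x,y)\le Ct^{-d/2}e^{-|\vartheta_t(x)-y|^2/(Ct)}.
\end{equation}
For a small constant $c_0>0$, A1--A2 show that $\mathcal V(x)=\exp(c_0\sqrt{1+|x|^2})$ satisfies $L\mathcal V\le-c\mathcal V+C$. In particular $\pi(\mathcal V)\le C$. By \eqref{eq:gauss}, $p_1$ is bounded below on each compact set, uniformly over $\Sigma$. The identity $\pi(y)=\int\pi(x)p_1(x,y)dx$ then gives the lower bounds on $\pi$.

The constants in Harris' theorem \cite{HM} depend only on the drift and minorisation conditions just verified. Hence the semigroup $P_t$ satisfies
$$\sup_B|P_t\varphi-\pi(\varphi)|\le Ce^{-ct}\|\varphi\|_\infty.$$
Now let $|f|\le w_g1_B$. Then $\pi(|f|)\le C$, and \eqref{eq:gauss} gives $\|P_tf\|_\infty\le C\prod_i(g_i\vee\sqrt t)^{-1}$ for $t\le1$. In particular $\|P_1f\|_\infty\le C$. The variance in the lemma is therefore at most
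$$\frac2T\,\pi(|f|)\int_0^\infty\sup_B|P_tf-\pi(f)|\,dt\le\frac CT\Big(1+\int_0^1\prod_i(g_i\vee\sqrt t)^{-1}dt\Big).$$
Split the last integral at $g_2^2$ and $g_3^2$. On the three pieces the integrand is at most
$$\frac{t^{-1/2}}{\prod_{i\ge2}g_i},\qquad\frac{t^{-1}}{\prod_{i\ge3}g_i},\qquad\frac{t^{-3/2}}{\prod_{i\ge4}g_i},$$
the third piece being empty if $d=2$. The integral is thus at most $C\Psi(g)$. \qed

\subsection{Proof of Lemma \ref{l:LZ}}

The drifts of $X$ and $\bar X$ add up to $G+A\nabla\pi/\pi$. So $N(V)$ is the sum of the terminal values of a forward and a backward martingale, each with second moment $T\pi(V\cdot AV)$. This proves the first assertions.

Suppose that $V$ is $C^1$. The Riemann sums of the two integrals in $I(V)$ add up to
$$-\sum_l\big(V(X_{t_{l+1}})-V(X_{t_l})\big)\cdot\big(X_{t_{l+1}}-X_{t_l}\big).$$
Hence $I(V)=-\int_0^T(A:\nabla V)(X_t)dt$, which is the stated identity. In general, let $\varrho_n$ be mollifiers and put $V_n=(\pi A)^{-1}[\varrho_n*(\pi AV)]$. These fields are $C^1$, and $\dv(\pi AV_n)=\pi f_n$ with $f_n=\pi^{-1}[\varrho_n*(\pi f)]$. We have $V_n\to V$ and $f_n\to f$ uniformly, with supports in a fixed compact set. The identity passes to the limit. \qed

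\subsection{Proof of Lemma \ref{l:obs}}

Along the dyadic partitions of $[0,T]$, the sums of $\Delta X\,\Delta X^T$ up to time $t$ converge almost surely, for all $t$, to $\int_0^tA(X_u)du$. Indeed, the errors are $O(2^{-n/2})$ in $L^2$, and the Borel--Cantelli lemma applies. Differentiating in $t$ gives $A(X_t)$.

Since $A$ is $C^1$, Taylor's formula then shows, on the same event, that the sums of $\Delta(A_{il}(X))\,\Delta X$ converge to $\int_0^t(A\nabla A_{il})(X_u)du$. Differentiating and multiplying by $A(X_t)^{-1}$ gives $\nabla A(X_t)$.

Finally, by \cite{Ka}, there is a single measurable map of two continuous paths which equals the It\^o integral almost surely whenever the integrator is a semimartingale and the integrand is adapted. We apply it to $(V(X),X)$ and to $(V(\bar X),\bar X)$. \qed

\end{document}
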